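\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Curr}{\mathrm{Curr}}
\newcommand{\PCurr}{\mathbb{P}\mathrm{Curr}}
\newcommand{\Out}{\mathrm{Out}}

\title[North-south dynamics on geodesic currents]{A short proof of generalized north-south dynamics on geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Uyanik's theorem that a pseudo-Anosov homeomorphism of a compact surface with boundary acts on projectivized geodesic currents with uniform generalized north-south dynamics. The proof rests on one observation: a current whose rescaled backward orbit is bounded is a multiple of the stable lamination. The growth estimate and the uniform convergence both follow from this by compactness. No convergence theorem for curves or laminations is assumed.
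\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Thurston \cite{Th} showed that a pseudo-Anosov homeomorphism $f$ of a surface acts on projective measured laminations with north-south dynamics. The attracting point is the class of the stable lamination $\mu_+$, and the repelling point is the class of the unstable lamination $\mu_-$. Ivanov \cite{Iva} proved that the convergence is uniform on compact sets.

In the outer automorphism group $\Out(F_N)$ of a free group, the role of pseudo-Anosov maps is played by the \emph{fully irreducible} elements, or \emph{iwips}. Every iwip has north-south dynamics on compactified Outer space, by Levitt and Lustig \cite{LL}. An atoroidal iwip also has north-south dynamics on the space $\PCurr(F_N)$ of projectivized geodesic currents, by Martin \cite{Martin}; see also \cite{BF10,U14}. A non-atoroidal iwip comes from a pseudo-Anosov map of a surface with boundary, and the boundary curve is a third fixed point in $\PCurr(F_N)$. Uyanik \cite{Uy} determined the dynamics in this situation. The purpose of this note is to give a simpler proof of his theorem.

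Let $S$ be a compact connected hyperbolic surface with geodesic boundary components $\alpha_1,\dots,\alpha_b$, and let $f$ be a pseudo-Anosov homeomorphism of $S$ with dilatation $\lambda>1$. We allow $S$ to be nonorientable, and $f$ to reverse orientation or permute the $\alpha_j$. A \emph{boundary current} is a combination $a_1\mu_{\alpha_1}+\dots+a_b\mu_{\alpha_b}$, with all $a_j\ge0$, of the counting currents of the boundary curves. Define subsets of $\PCurr(S)$ by
\[
H_0(f):=\{[t\mu_-+\delta]\},\qquad H_1(f):=\{[t\mu_++\delta]\},
\]
where $t\ge0$, $\delta$ is a boundary current, and $t,\delta$ are not both zero.

\begin{theor}[Uyanik]\label{A}
If $K\subset\PCurr(S)\setminus H_0(f)$ is compact and $U$ is an open neighborhood of $[\mu_+]$, then $f^n(K)\subset U$ for all sufficiently large $n$. If $K'\subset\PCurr(S)\setminus H_1(f)$ is compact and $V$ is an open neighborhood of $[\mu_-]$, then $f^{-n}(K')\subset V$ for all sufficiently large $n$.
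\end{theor}

The exceptional sets cannot be made smaller, since $H_0(f)$ and $H_1(f)$ are closed and invariant, and miss $[\mu_+]$ and $[\mu_-]$ respectively. The case $b=1$ gives the statement for free groups, whose notation is explained in Section \ref{free}.

\begin{theor}[Uyanik]\label{B}
Let $\varphi\in\Out(F_N)$ be a non-atoroidal iwip. As $n\to\infty$, the maps $\varphi^n$ converge to $[\mu_+]$ uniformly on compact subsets of $\PCurr(F_N)\setminus H_0(\varphi)$, and the maps $\varphi^{-n}$ converge to $[\mu_-]$ uniformly on compact subsets of $\PCurr(F_N)\setminus H_1(\varphi)$.
\end{theor}

The proof in \cite{Uy} extends $f$ to the double of $S$ and starts from Ivanov's convergence theorem for the extended map. It passes from laminations to individual currents by a subsequence argument. It then obtains uniformity by estimates in the Duchin--Leininger--Rafi metric \cite{DLR}, which relies on Otal's theorem \cite{Otal} that intersection numbers with closed curves determine a current. Seo \cite{Seo} supplied a step needed to apply the theorem to the minimal set of currents when the surface is nonorientable. Erlandsson and Uyanik \cite[Section 5]{EU} gave a short proof for closed surfaces, modelled on Ivanov's.

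On a closed surface, $i(\nu,\mu_+)+i(\nu,\mu_-)$ is comparable to the length of $\nu$, so the growth of $f^n\nu$ can be read off from the equations $f\mu_\pm=\lambda^{\pm1}\mu_\pm$. This fails on $S$, because both intersection numbers vanish on boundary currents. One has to show that $\lambda^{-n}f^n\nu$ stays bounded and that its limits carry no mass on $\partial S$.

We settle both points with a single lemma: if the currents $\lambda^kf^{-k}\xi$, $k\ge0$, have bounded length, then $\xi$ is a multiple of $\mu_+$. Limits of long bounded orbit segments automatically have this property. Normalizing $i(\mu_+,\mu_-)=1$, we obtain in a few lines that
\[
\lambda^{-n}f^n\nu\longrightarrow i(\nu,\mu_-)\,\mu_+
\]
uniformly on compact subsets of all of $\Curr(S)$. The theorems of Ivanov and Otal, the metric of \cite{DLR}, and Thurston's north-south theorem are not used. We use only the basic properties of currents and of $\mu_\pm$ listed in Section \ref{prelim}, all of which also underlie \cite{Uy}.

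Several ingredients have earlier sources. Proposition \ref{zero} is \cite[Proposition 3.1]{Uy}, for which we give a different proof. The pointwise form of the limit above, for $[\nu]\notin H_0(f)$, is \cite[Theorem 3.4]{Uy}. The idea that backward iteration exposes the boundary part of a limit appears in the proof of \cite[Lemma 3.3]{Uy}. Rescaling an orbit at a time of maximal norm, as in Lemma \ref{bound}, is a classical device in the study of linear systems without bounded orbits; see Sacker--Sell \cite{SS} and Ma\~n\'e \cite{Mane}.

\section{Preliminaries}\label{prelim}

\subsection{Geodesic Currents on Surfaces}

References for this subsection are \cite{Bo86,Bo88,ES}. Let $G(\tilde S)$ be the space of unoriented bi-infinite geodesics in the universal cover $\tilde S$, including the boundary lines. A \emph{geodesic current} is a locally finite $\pi_1(S)$-invariant Borel measure on $G(\tilde S)$. Currents form a cone $\Curr(S)$ with the weak* topology, and $\PCurr(S)$ is the quotient of $\Curr(S)\setminus\{0\}$ by scaling. Each homeomorphism of $S$ induces a linear homeomorphism of $\Curr(S)$. The counting measure on the lifts of $\alpha_j$ is denoted by $\mu_{\alpha_j}$.

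Let $\Omega\subset T^1S$ be the compact set of unit vectors tangent to bi-infinite geodesics, and let $g_t$ be the geodesic flow on $\Omega$. The product of a current $\nu$ with arc length descends to a finite measure $m_\nu$ on $\Omega$. The map $\nu\mapsto m_\nu$ is a linear homeomorphism onto the cone of finite measures invariant under $g_t$ and under $v\mapsto-v$. We call
\[
\|\nu\|:=m_\nu(\Omega)
\]
the \emph{length} of $\nu$. It is continuous, linear, and positive on nonzero currents. Since $\Omega$ is compact, $\Curr(S)$ is metrizable and
\begin{equation}\label{compact}
\{\nu\in\Curr(S):\|\nu\|\le R\}\ \text{ is compact for every } R\ge0 .
\end{equation}
The currents of length one form a compact set which projects homeomorphically onto $\PCurr(S)$.

The \emph{intersection number} $i(\nu,\mu)$ is the mass that $\nu\times\mu$ induces on the set of pairs of transversely crossing geodesics, taken modulo $\pi_1(S)$. It is symmetric, bilinear, and invariant under homeomorphisms of $S$. It vanishes exactly when no geodesic in the support of $\nu$ crosses one in the support of $\mu$. By Bonahon \cite{Bo86}, it is finite and continuous on $\Curr(S)\times\Curr(S)$. (The case with boundary is a restriction of the closed case, see \cite{DLR}. For nonorientable $S$, the form is half of the form on the orientation cover.)

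\subsection{Pseudo-Anosov Homeomorphisms}

We regard measured geodesic laminations as currents. The following facts are classical \cite{Th,FLP,CB}.

\begin{thm}[Thurston]\label{pA}
A pseudo-Anosov homeomorphism $f$ of $S$ has a dilatation $\lambda>1$ and measured laminations $\mu_\pm$, with supports $\Lambda_\pm$ in the interior of $S$, such that:
\begin{enumerate}
\item $f\mu_+=\lambda\mu_+$, $f\mu_-=\lambda^{-1}\mu_-$ and $i(\mu_+,\mu_-)>0$.
\item Each complementary region of $\Lambda_\pm$ is a finite-sided ideal polygon or a crown, that is, an annulus bounded by some $\alpha_j$ and by a finite cycle of successively asymptotic leaves.
\item Every transverse measure on $\Lambda_\pm$ is a multiple of $\mu_\pm$.
\end{enumerate}
\end{thm}

These facts are usually stated in the orientation-preserving setting. The general case follows by passing to the orientation cover and squaring the map. Item (3) is unique ergodicity, proved for closed surfaces in \cite[Expos\'e 12]{FLP}. It carries over to $S$ by lifting a power of $f$ to a finite cover in which every boundary curve unwraps at least three times, and collapsing the boundary curves to points.

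From now on we scale so that $i(\mu_+,\mu_-)=1$. Replacing $f$ by $f^{-1}$ preserves $\lambda$, exchanges $\mu_+$ with $\mu_-$, and exchanges $H_0(f)$ with $H_1(f)$.

\section{Dynamics on Surfaces}

We begin by identifying the exceptional sets.

\begin{prop}\label{zero}
If $i(\nu,\mu_+)=0$, then $\nu=c\mu_++\delta$ for some $c\ge0$ and some boundary current $\delta$. The same holds with $\mu_-$ in place of $\mu_+$.
\end{prop}

\begin{proof}
Let $L=\Lambda_+\cup\partial S$, and let $\gamma$ be the projection to $S$ of a geodesic in the support of $\nu$. Since $\gamma$ does not cross $\Lambda_+$, it is a leaf of $\Lambda_+$ or lies in a complementary region. By Theorem \ref{pA}(2), an ideal point of a lift of such a region is either the tip of a spike or an endpoint of a lift of some $\alpha_j$. So in all cases $\gamma$ is asymptotic to a leaf of $L$, in both directions.

For $v\in\Omega$, let $D(v)$ be the distance from the base point of $v$ to $L$. We have shown that $D(g_tv)\to0$ as $t\to\infty$, for every $v$ in the support of $m_\nu$. Invariance of $m_\nu$ and dominated convergence give
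\[
\int D\,dm_\nu=\lim_{t\to\infty}\int D\circ g_t\,dm_\nu=0 .
\]
Thus every such $\gamma$ lies in $L$, and is a leaf of $\Lambda_+$ or a boundary curve. Hence $\nu$ is the sum of a transverse measure on $\Lambda_+$ and a boundary current, and Theorem \ref{pA}(3) applies. For $\mu_-$, replace $f$ by $f^{-1}$.
\end{proof}

Let $\Phi:=\lambda^{-1}f$, a linear homeomorphism of $\Curr(S)$. By Theorem \ref{pA}(1) and the invariance of the intersection number, every current $\nu$ satisfies
\begin{equation}\label{eigen}
i(\Phi\nu,\mu_-)=i(\nu,\mu_-),\qquad i(\Phi^{-1}\nu,\mu_+)=\lambda^{2}\,i(\nu,\mu_+).
\end{equation}
The rest of the proof consists of the following lemma and two applications of it.

\begin{lem}\label{key}
If $\sup_{k\ge0}\|\Phi^{-k}\xi\|<\infty$, then $\xi=i(\xi,\mu_-)\,\mu_+$.
\end{lem}

\begin{proof}
By \eqref{compact}, the backward orbit of $\xi$ lies in a compact set. So the numbers $i(\Phi^{-k}\xi,\mu_+)=\lambda^{2k}i(\xi,\mu_+)$ are bounded, which forces $i(\xi,\mu_+)=0$. Write $\xi=c\mu_++\delta$ as in Proposition \ref{zero}. Since $f$ permutes the boundary curves, $f^{-k}\delta=\delta$ for infinitely many $k\ge0$, and for these $k$
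\[
\Phi^{-k}\xi=c\mu_++\lambda^k\delta .
\]
Boundedness gives $\delta=0$. Intersecting with $\mu_-$ gives $c=i(\xi,\mu_-)$.
\end{proof}

\begin{lem}\label{bound}
There is a constant $C$ such that $\|\Phi^n\nu\|\le C\|\nu\|$ for all $n\ge0$ and all $\nu\in\Curr(S)$.
\end{lem}

\begin{proof}
Let $M_n=\max\{\|\Phi^n\nu\|:\|\nu\|=1\}$, and suppose that $(M_n)$ is unbounded. Then there are infinitely many $n$ with $M_n=\max_{m\le n}M_m$, and $M_n\to\infty$ along them. For each such $n$, choose $\nu_n$ of length one with $\|\Phi^n\nu_n\|=M_n$, and put $\xi_n=\Phi^n\nu_n/M_n$. Then $\|\xi_n\|=1$ and
\[
\|\Phi^{-k}\xi_n\|\le\frac{M_{n-k}}{M_n}\le1\quad(0\le k\le n),
\qquad
i(\xi_n,\mu_-)=\frac{i(\nu_n,\mu_-)}{M_n}\longrightarrow0 ,
\]
where we used \eqref{eigen} and the boundedness of $i(\cdot,\mu_-)$ on currents of length one. By \eqref{compact}, the $\xi_n$ accumulate at some $\xi$ with $\|\xi\|=1$. By continuity, $\|\Phi^{-k}\xi\|\le1$ for every $k\ge0$, and $i(\xi,\mu_-)=0$. Lemma \ref{key} gives $\xi=0$, a contradiction.
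\end{proof}

\begin{thm}\label{linear}
If $\nu_j\to\nu$ in $\Curr(S)$ and $n_j\to\infty$, then
\[
\lambda^{-n_j}f^{n_j}\nu_j\longrightarrow i(\nu,\mu_-)\,\mu_+ .
\]
Equivalently, $\lambda^{-n}f^n\nu\to i(\nu,\mu_-)\mu_+$ uniformly on compact subsets of $\Curr(S)$.
\end{thm}

\begin{proof}
Put $\xi_j=\Phi^{n_j}\nu_j$ and $R=C\sup_j\|\nu_j\|$. By Lemma \ref{bound}, $\|\Phi^{-k}\xi_j\|\le R$ for $0\le k\le n_j$. So the $\xi_j$ lie in a compact set, and every accumulation point $\xi$ satisfies $\|\Phi^{-k}\xi\|\le R$ for all $k\ge0$. Also $i(\xi,\mu_-)=i(\nu,\mu_-)$ by \eqref{eigen}. By Lemma \ref{key}, the only accumulation point is $i(\nu,\mu_-)\mu_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If the first assertion fails, there are $n_j\to\infty$ and $[\nu_j]\in K$ with $f^{n_j}[\nu_j]\notin U$. Normalize so that $\|\nu_j\|=1$. Since $K$ is compact, we may pass to a subsequence with $\nu_j\to\nu$ and $[\nu]\in K$. As $[\nu]\notin H_0(f)$, Proposition \ref{zero} gives $i(\nu,\mu_-)>0$. The limit in Theorem \ref{linear} is therefore a positive multiple of $\mu_+$, so $f^{n_j}[\nu_j]\to[\mu_+]\in U$. This is a contradiction. The second assertion is the first one for $f^{-1}$.
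\end{proof}

\begin{rem}
The argument applies unchanged to closed surfaces. There the only boundary current is $0$, so $H_0(f)=\{[\mu_-]\}$ and $H_1(f)=\{[\mu_+]\}$, and one recovers \cite[Theorem 5.1]{EU}.
\end{rem}

\section{Dynamics of Non-atoroidal Iwips}\label{free}

Let $N\ge2$. An element $\varphi\in\Out(F_N)$ is an \emph{iwip} if none of its positive powers preserves the conjugacy class of a nontrivial proper free factor. It is \emph{non-atoroidal} if some positive power fixes a nontrivial conjugacy class. The space $\Curr(F_N)$ consists of the locally finite $F_N$-invariant Borel measures on unordered pairs of distinct points of $\partial F_N$, with the weak* topology. The link with surfaces is the following result.

\begin{thm}[Bestvina--Handel \cite{BH92}]\label{BH}
For every non-atoroidal iwip $\varphi\in\Out(F_N)$ there are a compact, possibly nonorientable, surface $S$ with one boundary component $\alpha$, an identification $\pi_1(S)=F_N$, and a pseudo-Anosov homeomorphism $f$ of $S$ inducing $\varphi$.
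\end{thm}

Sending a geodesic of $\tilde S$ to its pair of endpoints identifies $\Curr(S)$ with $\Curr(F_N)$, and carries the action of $f$ to that of $\varphi$. The stable and unstable currents of $\varphi$ are the laminations $\mu_+$ and $\mu_-$ of $f$. We set $H_0(\varphi):=H_0(f)$ and $H_1(\varphi):=H_1(f)$. These are the segments joining $[\mu_\alpha]$ to $[\mu_-]$ and to $[\mu_+]$.

\begin{proof}[Proof of Theorem \ref{B}]
Under this identification, the statement is Theorem \ref{A} for the map $f$ given by Theorem \ref{BH}.
\end{proof}

For the applications of Theorem \ref{B} to the minimal set of currents and to subgroups of $\Out(F_N)$, we refer to \cite[Sections 4 and 5]{Uy}.

\end{document}
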